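# Loss of Information in Majority Dynamics on Graphs of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract:** Each vertex of a graph receives an independent copy of a hidden bit, correct with probability $p>1/2$, and then repeatedly adopts the majority opinion of its neighbors. Tamuz and Tessler proved that the bit can be recovered from the final opinions when the degrees are bounded and the graph grows slowly. This left open whether bounded degree alone is enough. We show that it is not. We construct simple graphs of bounded degree, finite and infinite, on which, for $p$ close to $1/2$, all vertices reach a consensus that is wrong with probability almost $1/2$. The same graphs serve for synchronous updates, for asynchronous updates, and for the announcement model of Feldman, Immorlica, Lucier and Weinberg. If edges may carry bounded integer weights, then for every $p<1$ a single vertex can dictate the outcome. In contrast, under synchronous updates, finite simple graphs of bounded degree retain the bit whenever $p\ge 4/5$, whatever the bound on the degree.

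## 1. Introduction

This paper treats a social-learning counterpart of a question of McCann and Pippenger [M1] from the theory of fault-tolerant cellular automata. They ask whether cells that start in agreement can keep a bit, by local majority voting, while faults occur. We ask whether cells that suffer no faults, but start with unreliable copies of a bit, can keep the information that those copies contain.

Let $G$ be a connected graph, finite or infinite, with a *cell* at each vertex. A bit $x$ is chosen uniformly at random. Given $x$, the cells receive independent *signals*, each equal to $x$ with probability $p$, where $1/2<p<1$. Each cell holds an *opinion*, which is initially its signal. When a cell is updated, it takes the opinion held by more than half of its neighbors, and keeps its own in case of a tie. We also consider *weighted* graphs. In these, edges have positive integer weights, loops are permitted, votes are counted with their weights, and the degree of a cell is the total weight of its edges.

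We treat three kinds of dynamics. In the *synchronous* dynamics, all cells are updated at times $1,2,\ldots$. In the *asynchronous* dynamics, each cell is updated when its own Poisson clock of rate $1$ rings. The *announcement* dynamics, due to Feldman, Immorlica, Lucier and Weinberg [F1], uses the same clocks, but a cell is *silent* until its first ring. At each ring it takes the majority opinion of its non-silent neighbors, and takes its own signal in case of a tie. All three are monotone, and all are symmetric under the exchange of $0$ and $1$.

The *final opinion* of a cell is the upper limit of its opinions. In the synchronous case we take this limit along even times, since finite graphs eventually oscillate with period at most two [G2]. A cell *settles at* $y$ if it holds $y$ from some time on. Let ${\rm err}(G,p)$ be the least probability of error with which $x$ can be estimated from all the final opinions. An infinite graph *retains information* if ${\rm err}(G,p)=0$. A sequence of finite graphs of increasing size does so if ${\rm err}\to0$.

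Berger [B3] constructed arbitrarily large graphs in which a set of cells of constant size, if unanimous at the start, converts all the others. These graphs do not retain information, but their degrees are unbounded. Mossel, Neeman and Tamuz [M3] proved retention for vertex-transitive graphs and for good expanders. Tamuz and Tessler [T] proved it for graphs of bounded degree that satisfy a slow-growth condition uniformly at all vertices, and left open whether the growth condition can be dropped (see also the survey [M4]). For the announcement dynamics, a correct consensus is reached on sparse expanders [F1], and a correct majority on preferential attachment trees [B1]. The corresponding question there is whether bounded degree alone ensures a correct final majority. An initial bias also prevails in the low-temperature Ising dynamics on random regular graphs [G1]. As far as we know, no example of bounded degree in which information is lost has been given.

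We answer both questions in the negative. For the synchronous dynamics, the following table shows whether bounded degree guarantees retention.

$$
\begin{array}{l|ccc}
 & p\text{ near }1/2 & \text{fixed }p\ge 4/5 & p\text{ near }1\text{, given the degree}\\ \hline
\text{finite simple graphs} & \text{no} & \text{yes} & \text{yes}\\
\text{infinite simple graphs} & \text{no} & ? & \text{yes}\\
\text{weighted graphs} & \text{no} & \text{no} & \text{yes}
\end{array}\tag{1.1}
$$

The first column holds for all three dynamics, and the loss there is almost total: ${\rm err}$ can be made arbitrarily close to $1/2$. We do not settle the entry marked with a question mark.

The obstacle to a counterexample is that, with bounded degree, a small set cannot convert a large one unaided (Lemma 5.1). It needs help from cells that share its opinion from the start, and these helpers face two demands. They must hold out for an unbounded time, although they are in the minority. Yet they must not be able to hold out unconditionally, for by symmetry their opponents could then do the same, and would preserve the information. We meet both demands with small units, arranged along a chain of expanders, each of which keeps its opinion as long as a certain fraction of its neighbors share it.

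The crucial step is to show that the minority supports itself for all time, and here we use expander mixing, in an argument that resembles one in [M1]. To deal with permanent manufacturing faults, McCann and Pippenger pass to a weakened automaton and explain the failure of each cell by earlier failures. They then discard the times, and bound the number of failures in terms of the number of faults by a "balance of payments". In Lemma 2.2, one may regard the units that do *not* hold the minority opinion as manufacturing faults. Their "pier-supported bridges" resemble the units of Section 3, and their balance of payments yields our positive results.

Some other ingredients are borrowed as well. A wave that starts at one end of a chain of random-like blocks and sweeps through it is familiar from spatially coupled codes [K]. Lemma 2.1 is a standard expander mixing estimate. Lemma 5.1 is a form of the perimeter argument of bootstrap percolation (see [B2]).

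Section 2 contains the deterministic part of the construction. The negative results are proved in Section 3 for weighted graphs and in Section 4 for simple graphs. The positive results occupy Section 5.

## 2. Chains of Expanders

We need three standard facts. The first follows from Friedman's theorem [F2] (see also [B4]). If $D\ge4$ is even and $n$ is sufficiently large, there is a simple $D$-regular graph $\Gamma_n$ on $\{1,\ldots,n\}$ whose adjacency matrix $A$ has all eigenvalues but the largest bounded in absolute value by $2\sqrt D$. Thus, for a vector $u$ with mean entry $\bar u$,

$$\|Au-D\bar u{\bf 1}\|^2\le 4D\|u\|^2,\tag{2.1}$$

and $Au-D\bar u{\bf 1}$ is orthogonal to the all-ones vector ${\bf 1}$.

The second is McDiarmid's inequality [M2]. If $f$ is a function of $m$ independent random elements, and changing one of them changes $f$ by at most $c$, then

$$\max\bigl(\Pr[f\ge {\rm E}f+s],\ \Pr[f\le {\rm E}f-s]\bigr)\le \exp(-2s^2/(mc^2)).\tag{2.2}$$

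The third is an immediate consequence of coupling. Call the signals *fair* if they are independent and uniform. If an event depends only on $m$ signals and on the clocks, then for either value of $x$,

$$\bigl|\Pr[\text{event}\mid x]-\Pr{}_{\rm fair}[\text{event}]\bigr|\le m(p-1/2).\tag{2.3}$$

A *chain* is specified by integers $b\ge1$ and $h\ge b+4$, an even integer $g\ge256h^2$, an integer $N$, and a length $L\in\{1,2,\ldots,\infty\}$. We put $D=hg$. We require that $N\ge h$ and that $\Gamma_n$ exist for all $n\ge N$.

For each integer $k$ with $0\le k\le L$, the *layer* $V_k$ is a copy of $\{1,\ldots,n_k\}$, where $n_k=N+k$. Its elements are called *units*. We write $s_k=n_k/h$. Unit $i$ of $V_{k-1}$ and unit $j$ of $V_k$ are *neighbors* if $i$ and $j$ are adjacent in $\Gamma_{n_k}$. A unit outside $V_0$ thus has $D$ or $D-1$ neighbors on its *rear side*, in the preceding layer. A unit outside $V_L$ has $D$ neighbors on its *forward side*. Units of $V_L$ have no forward side, and conditions that refer to one are vacuous for them.

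*Lemma 2.1:* Let $V_i$ and $V_j$ be consecutive layers, in either order, and let $T\subseteq V_j$.

(a) If $|T|\ge(b+3)s_j$, then at most $s_i/32$ units of $V_i$ have fewer than $(b+1)g$ neighbors in $T$.

(b) If $|T|\le s_j/4$, then at most $|T|/16$ units of $V_i$ have $g$ or more neighbors in $T$.

*Proof:* Let $n=\max(n_i,n_j)$, and let $d_T(v)$ be the number of neighbors of $v$ in $T$. Applying (2.1) to the indicator of $T$ gives

$$\sum_{v\in V_i}\bigl(d_T(v)-D|T|/n\bigr)^2\le4D|T|.$$

In case (a), $D|T|/n\ge(b+3)gh/(h+1)\ge(b+2)g$. Each unit in question contributes at least $g^2$ to the sum, so there are at most $4Dn/g^2\le n/(64h)\le s_i/32$ of them. In case (b), $D|T|/n\le g/4$. Each unit in question contributes at least $g^2/4$, so there are at most $16h|T|/g\le|T|/16$ of them. ∎

The next lemma shows that any set of sufficient density contains a large subset that supports itself.

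*Lemma 2.2:* Let $C$ be a set of units with $|C\cap V_k|\ge(b+4)s_k$ for all $k$. Then there is a set $H\subseteq C$ such that $|H\cap V_k|\ge(b+3)s_k$ for all $k$, and every unit of $H\setminus V_0$ has at least $bg$ neighbors in $H$ on each side.

*Proof:* Regard the units outside $C$ as permanently faulty, and let failures be irreversible. That is, put $F^0=\emptyset$, and let $F^{t+1}$ consist of the units of $C\setminus V_0$ that have, on some side, fewer than $bg$ neighbors in $C\setminus F^t$. These sets increase with $t$. Since neighborhoods are finite, $H=C\setminus\bigcup_tF^t$ has the required neighbors. It remains to prove, by induction on $t$, that $|F^t\cap V_k|\le s_k/4$ for all $k$.

Call a unit of $F^{t+1}$ *terminal* if it has fewer than $(b+1)g$ neighbors in $C$ on some side. By Lemma 2.1(a), there are at most $s_k/16$ terminals in $V_k$.

A non-terminal of $F^{t+1}\cap V_k$ has more than $g$ neighbors in $F^t$ in some adjacent layer, and these explain its failure. We take no account of when they failed. Let the non-terminal divide one dollar equally among all the units of $F^t$ in that layer. By the inductive hypothesis and Lemma 2.1(b), no unit receives more than $1/16$ from $V_k$. The number of non-terminals in $V_k$ is therefore at most

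$$\frac{|F^t\cap V_{k-1}|+|F^t\cap V_{k+1}|}{16}\le\frac{s_{k-1}+s_{k+1}}{64}=\frac{s_k}{32},$$

where the term for $V_{k+1}$ is absent if $k=L$. Since $1/16+1/32<1/4$, the induction is complete. ∎

An *evolution* gives each unit a state, $0$ or $1$, at each time $t\ge t_0$, with finitely many changes for each unit in any bounded interval. We shall consider evolutions that obey three rules.

(R1) A unit outside $V_0$ can leave state $1$ only if, just before, it has fewer than $bg$ neighbors in state $1$ on some side.

(R2) A unit outside $V_0$ settles at $1$ if all but at most $g$ of its rear neighbors, and at least $bg$ of its forward neighbors, settle at $1$.

(R3) There is no infinite sequence of units, each a neighbor of the next, that leave state $1$ at strictly decreasing times.

Rule (R3) is automatic in discrete time. It holds almost surely if units leave state $1$ only at the rings of independent Poisson clocks of rate at most $\lambda$. Indeed, the expected number of such sequences of length $r$, starting at a given unit before time $t$, is at most $(2D\lambda t)^r/r!$.

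*Proposition 2.3:* Suppose that an evolution obeys (R1)–(R3). Let $C$ be a set of units that are in state $1$ at time $t_0$, with $|C\cap V_k|\ge(b+4)s_k$ for all $k$. Suppose that the units of $C\cap V_0$ never leave state $1$, and that all units of $V_0$ settle at $1$. Then every unit settles at $1$.

*Proof:* Take $H$ from Lemma 2.2. If a unit of $H$ left state $1$, then by (R1) one of its neighbors in $H$ would have left state $1$ earlier. Repeating this argument would contradict (R3). So the units of $H$ remain in state $1$ forever.

Let $Z_k$ be the set of units of $V_k$ that do not settle at $1$. We first show by induction that $|Z_k|\le s_k/4$. The set $Z_0$ is empty. By (R2), a unit of $Z_k$ has either more than $g$ rear neighbors in $Z_{k-1}$, or fewer than $bg$ forward neighbors in $H$. The two parts of Lemma 2.1 therefore give

$$|Z_k|\le |Z_{k-1}|/16+s_k/32\le s_k/4.$$

Now apply (R2) again. A unit of $Z_k$ has either more than $g$ neighbors in $Z_{k-1}$, or more than $D-bg\ge g$ neighbors in $Z_{k+1}$. By Lemma 2.1(b),

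$$|Z_k|\le(|Z_{k-1}|+|Z_{k+1}|)/16,$$

with the last term absent if $k=L$. Let $z=\sup_k|Z_k|/n_k$. Since $n_{k-1}+n_{k+1}=2n_k$, we obtain $z\le z/8$, and hence $z=0$. ∎

## 3. Results for Weighted Graphs

In this section we establish the negative entries in the last row of table (1.1). With unbounded weights it is trivial to make one cell a dictator, by letting the weights decrease along a path. Here the weights are integers with a bound that does not depend on the size of the graph.

Given $p$, take an integer $h\ge7/(1-p)^2$, and take $b=2$ and $g=256h^2$. Each unit outside $V_0$ will be a *bridge*, consisting of a rear cell and a forward cell joined by an edge of weight $D-3g$. Each unit of $V_0$ will be a single forward cell. When two units are neighbors, we join the forward cell of the earlier unit to the rear cell of the later one by an edge of weight $1$.

Finally we add a cell $o$. It is joined to each cell of $V_0$ by an edge of weight $D+1$, and it has a loop of weight $N(D+1)+1$. The resulting graph is connected, and its degrees are at most $2N(D+1)+1$, whatever the length $L$. A unit is in state $1$ when all of its cells hold $1$.

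*Lemma 3.1:* This evolution obeys (R1)–(R3) under the asynchronous dynamics, and under any discrete-time schedule that updates every cell infinitely often.

*Proof:* Suppose that the partner of a cell in a bridge holds $1$, as do at least $2g$ of the cell's other neighbors. Then the weight in favor of $1$ is at least $D-g$, and the weight against is at most $D-2g$. So the cell takes the opinion $1$ when updated. A forward cell in $V_L$ simply copies its partner. This proves (R1).

Under the hypothesis of (R2), the rear cell eventually sees weight at least $D-1-g$ in favor of $1$, and at most $(D-3g)+g$ against. It therefore settles at $1$. By the preceding paragraph, the forward cell then settles at $1$ as well. Rule (R3) was justified in Section 2. ∎

*Theorem 3.2:* For every $p\in(1/2,1)$ and $\varepsilon>0$ there are a number $\Delta$, an infinite weighted graph, and arbitrarily large finite weighted graphs, all of degree at most $\Delta$, with the following property. Each contains a cell $o$ such that, with probability at least $1-\varepsilon$, every cell settles at the signal of $o$. This holds for all the schedules of Lemma 3.1. In particular, ${\rm err}\ge1-p-\varepsilon$.

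*Proof:* Fix $x$ and a value $y\in\{0,1\}$. The expected number of units in $V_k$ all of whose cells have signal $y$ is at least $(1-p)^2n_k\ge7s_k$. By (2.2), this number is less than $6s_k$ with probability at most $\exp(-2n_k/h^2)$. Choose $N$ so that $2\sum_{n\ge N}\exp(-2n/h^2)\le\varepsilon$. Then, with probability at least $1-\varepsilon$, every layer contains at least $6s_k$ such units for both values of $y$.

Suppose that this event occurs. By symmetry we may assume that the signal of $o$ is $1$. The cell $o$ never changes its opinion, and every update of a cell in $V_0$ results in $1$. Proposition 2.3, with $t_0=0$, now shows that every cell settles at $1$.

Any estimate based on the final opinions thus agrees, with probability at least $1-\varepsilon$, with an estimate based on the signal of $o$ alone. The latter errs with probability at least $1-p$. ∎

## 4. Results for Simple Graphs

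We turn to the first column of table (1.1). Heavy edges are no longer available, so we give a cell inertia by attaching leaves to it. This will require the two opinions to be almost equally common.

Take $h=100$ and $b=44$. The parameters $g$ and $N$, and an odd number $M$, will be chosen later, in that order. The graph $G_L$ has one cell, called a *hub*, for each unit of the chain, and two hubs are adjacent when their units are neighbors. We identify units with their hubs. To each hub outside $V_0$ we attach $D/2=50g$ leaves. Finally we add a clique $K$ of $M$ cells, the *committee*, each of which is adjacent to every hub of $V_0$. The graph is simple and connected, and its degrees are at most $\Delta=M+N+3D$.

For the asynchronous and announcement dynamics, we put $t_0=10$. A unit of $V_0$ is in state $1$ if its hub holds $1$. Any other unit is in state $1$ if its hub and at least $45g$ of its leaves hold $1$.

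For the synchronous dynamics we put $t_0=1$ and use two evolutions, indexed by $i\in\{0,1\}$. In evolution $i$, the state of $v\in V_k$ at time $t$ is the opinion of its hub at whichever of the times $t-1$ and $t$ is congruent to $k+i$ modulo $2$. Even and odd layers are thus updated alternately. When a unit outside $V_0$ is updated, all of its leaves hold its current state, and the adjacent hubs hold the current states of their units.

*Lemma 4.1:* Each of these four evolutions obeys (R1)–(R3).

*Proof:* A hub outside $V_0$ has at most $250g$ adjacent cells, and at most $150g$ if it lies in $V_L$. Since leaves copy their hub, a unit can leave state $1$ only through an update of its hub. This gives (R3).

Suppose that the unit is in state $1$ and has $44g$ neighbors in state $1$ on each side. Then the hub sees at least $45g+88g=133g$ ones, or at least $89g$ if it lies in $V_L$. In either case this is more than half of its adjacent cells, which proves (R1).

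Under the hypothesis of (R2), the hub eventually sees at least $D-1-g\ge98g$ ones on its rear side. If it is not in $V_L$, it sees another $44g$ on its forward side. Again this is more than half, so all sufficiently late updates of the unit give the hub the opinion $1$, and its leaves follow. ∎

The *verdict* $y$ is the majority of the signals in $K$ for the synchronous and asynchronous dynamics. For the announcement dynamics, it is the signal of the first cell of $K$ to ring. With fair signals the verdict is uniformly distributed.

*Lemma 4.2:* There is an event $E$, determined by the signals in $K$ and the clocks, on which every update of a cell in $K\cup V_0$ results in $y$. For fair signals and fixed $g$ and $N$, the probability of $E$ tends to $1$ as $M\to\infty$, uniformly in $L$.

*Proof:* Put $R=N+D$. A cell of $K\cup V_0$ has fewer than $R$ adjacent cells outside $K$. Hence, once the holders of $y$ in $K$ outnumber their opponents in $K$ by more than $R$, every update in $K\cup V_0$ results in $y$, and the margin persists.

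For the first two dynamics, let $E$ be the event that the initial margin exceeds $R$. For the announcement dynamics, let $E$ be the event that the first $R+1$ rings in $K\cup V_0$ occur at distinct cells of $K$. The first of these cells announces $y$, and the others copy it. In each case $\Pr[E]\to1$. ∎

To study the early part of the process without the committee, we introduce a *reference process*. It runs on $G_L-K$, whose degrees are at most $3D$, with the same signals and clocks. The only change of rule is that a hub of $V_0$ takes its own signal whenever it is updated.

Suppose that $E$ occurs and $y=1$. Then a hub of $V_0$ that holds $1$ in the reference process also does so in the true process, and the same cells are silent in both. By monotonicity, we have:

$(*)$ On $E\cap\{y=1\}$, a cell that holds $1$ in the reference process holds $1$ at the same time in the true process.

*Lemma 4.3:* If $g$ is sufficiently large, there is an $r\ge1$ such that the following holds for all sufficiently large $N$, all $L$, and each of the four evolutions. For each unit $v$ there is an event $Q_v$, determined by the signals and clocks within distance $r$ of $v$ in $G_L-K$, on which $v$ is in state $1$ at time $t_0$ in the reference process. For fair signals, the average of $\Pr[Q_v]$ over each layer is at least $0.494$.

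*Proof:* We work in the reference process with fair signals. In the synchronous case, let $Q_v$ be the event that $v$ is in state $1$ at time $1$. It is determined by signals within distance $1$, and has probability $1/2$ by symmetry. In the other two cases the same choice, with time $10$, works for $v\in V_0$, where the probability is at least $(1-e^{-10})/2$. It remains to treat the other layers in continuous time.

We first localize the process. A *backward path* of length $r$ from $v$ consists of successively adjacent cells $v=v_0,\ldots,v_r$ and times $10\ge\tau_0>\cdots>\tau_{r-1}\ge0$ such that $v_j$ rings at time $\tau_j$ for each $j<r$. The expected number of these is at most $(30D)^r/r!$. Choose $r$ so that this is at most $1/(4D)$, and let $\Lambda_v$ be the event that there is none. This event is determined by the clocks within distance $r$ of $v$. When it occurs, the opinions of $v$ and of its leaves up to time $10$ are determined by the signals and clocks within that distance.

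Next we show that the layers remain balanced. Let $\sigma_t(v)$ be $1$, $-1$ or $0$ according as $v$ holds $1$, holds $0$, or is silent. Let $m_k(t)$ be the average of $\sigma_t$ over the hubs of $V_k$. For $t\le10$, the variables $\sigma_t(v)1_{\Lambda_v}$ have mean zero by symmetry, and are independent at distances greater than $2r$. Each differs from $\sigma_t(v)$ with probability at most $1/(4D)$. Therefore

$${\rm E}\,m_k(t)^2\le\frac{2(3D)^{2r+1}}{N}+\frac{2}{4D}\le\frac1D$$

for all sufficiently large $N$.

For $v\in V_k$ with $k\ge1$, let $f_t(v)$ be the sum of $\sigma_t$ over the hubs adjacent to $v$. By (2.1), a vector $u\in[-1,1]^n$ satisfies $\|Au\|^2\le n(D^2\bar u^2+4D)$. We apply this on each side of $V_k$, padding $u$ with a zero on the rear side. The result is

$$\sum_{v\in V_k}{\rm E}\,f_t(v)^2\le2(5Dn_k+5Dn_{k+1})\le30Dn_k.$$

The clock of $v$ rings at rate $1$ independently of the past. So the expected number of its rings in $[0,10]$ at which $|f_t(v)|>D^{2/3}$ is $\int_0^{10}\Pr[|f_t(v)|>D^{2/3}]\,dt$. The average of this over the layer is at most $300D^{-1/3}$.

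Finally we consider the leaves of $v$. Let $\tau=0$ for the asynchronous dynamics, and let $\tau$ be the first ring of $v$ for the announcement dynamics. Let $\rho$ be the first ring of $v$ after $\tau$. For $t>\tau$, let $U_t$ be the set of leaves that are not silent at time $\tau$ and do not ring in $(\tau,t)$. This set is determined by the clocks. Its members hold their own signals just before time $t$. (In the announcement dynamics, they last rang while their hub was silent.) Consider four conditions.

(i) We have $\tau\le7$, and at least nine-tenths of the leaves ring in $(\tau,\tau+3)$.

(ii) More than $2D^{2/3}$ leaves ring in $(\tau,\rho)$.

(iii) At each ring $t\in(\tau,10]$ of $v$, the signals in $U_t$, written as $\pm1$, have a sum of absolute value at most $D^{2/3}$.

(iv) At each ring $t\in[0,10]$ of $v$, we have $|f_t(v)|\le D^{2/3}$.

There are $D/2$ leaves, $1-e^{-3}>0.95$, and $\rho-\tau$ is exponential with mean $1$. So (i) fails with probability at most $e^{-7}+o(1)$, and (ii) with probability $o(1)$, as $D\to\infty$. These estimates depend only on $D$. By Chebyshev's inequality, conditioned on the clocks, (iii) fails with probability at most $10(D/2)D^{-4/3}$. We have already bounded the average probability that (iv) fails. Thus, for large $g$, the probability that all four conditions hold averages at least $0.99$ over the layer.

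Suppose that they hold. As long as $v$ keeps the opinion it had at time $\tau$, every leaf that rings adopts that opinion. At each later ring of $v$ up to time $10$, these leaves outvote the leaves in $U_t$ and the adjacent hubs together, by (ii)–(iv), and all other leaves are silent. By induction over its rings, $v$ keeps its opinion until time $10$. By (i), at least $45g$ leaves then agree with it.

By symmetry, the probability that $v$ is in state $1$ at time $10$ averages at least $0.495$ over the layer. We let $Q_v$ be the intersection of this event with $\Lambda_v$, which costs at most $1/(4D)<0.001$. ∎

We now fix $g$ and $r$ as in Lemma 4.3, and put $c=(3D)^{r+1}$. This bounds the number of cells in a ball of radius $r$ in $G_L-K$.

*Lemma 4.4:* Suppose that $p-1/2\le0.004/c$. For either value of $x$, the probability that fewer than $48s_k$ of the events $Q_v$ with $v\in V_k$ occur is at most $\exp(-n_k/(5000c^3))$.

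*Proof:* By Lemma 4.3 and (2.3), the expected number that occur is at least $0.49n_k$. This number is a function of at most $cn_k$ independent elements, each consisting of the signal and clock of one cell. Each element affects at most $c$ of the events. Since $48s_k=0.48n_k$, the bound follows from (2.2) with $s=n_k/100$. ∎

We can now assemble the main result.

*Theorem 4.5:* For every $\varepsilon>0$ there are a number $\Delta$, a number $p_1>1/2$, and connected simple graphs $G_1,G_2,\ldots,G_\infty$ of degree at most $\Delta$, with $G_L$ finite and of size at least $L$ for $L<\infty$, and with $G_\infty$ infinite, that have the following property. Let $1/2<p\le p_1$. Then on each $G_L$, and under each of the three dynamics, all cells settle at a common value with probability at least $1-\varepsilon$, and they all settle at the wrong value with probability at least $1/2-2\varepsilon$. Moreover,

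$${\rm err}(G_L,p)\ge1/2-2\varepsilon.$$

*Proof:* Choose $N$ large enough for Lemma 4.3, and so that

$$4\sum_{n\ge N}\exp(-n/(5000c^3))\le\varepsilon/2.$$

Choose $M$ so that the event $E$ of Lemma 4.2 has probability at least $1-\varepsilon/4$ for fair signals. Choose $p_1>1/2$ so that $p_1-1/2$ is at most both $0.004/c$ and $\varepsilon/(4M)$.

Fix the dynamics and the value of $x$. By (2.3), $\Pr[E]\ge1-\varepsilon/2$. There are at most two evolutions to consider. For each of them we apply Lemma 4.4 twice: to the events $Q_v$, and to their counterparts with $0$ and $1$ exchanged. With probability at least $1-\varepsilon/2$, every layer contains at least $48s_k$ units at which the event occurs, in each of these at most four cases.

Suppose that this happens and that $E$ occurs. By symmetry we may assume that $y=1$. For each evolution, let $C$ be the set of units $v$ for which $Q_v$ occurs. By $(*)$, these units are in state $1$ at time $t_0$ in the true process. By Lemma 4.2, those in $V_0$ remain so, and all of $K\cup V_0$ settles at $1$. Lemma 4.1 and Proposition 2.3 show that every unit settles at $1$ in every evolution. Hence every hub settles at $1$, and so does every leaf.

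Thus all cells settle at $y$ with probability at least $1-\varepsilon$. By (2.3), the law of $y$ given $x$ is within $\varepsilon/4$ of uniform. So $y\ne x$ with probability at least $1/2-\varepsilon/4$, and any estimate of $x$ based on $y$ errs with at least this probability. Any estimate based on the final opinions agrees with such an estimate with probability at least $1-\varepsilon$. The remaining assertions follow. ∎

## 5. Results for Accurate Signals

In this section we prove the positive entries of table (1.1). The dynamics is synchronous throughout, and a cell is *in error* when its opinion differs from $x$.

Fix a starting time $t_0$. Let $X$ be the set of cells in error at time $t_0$, and let $Y$ be the set of other cells that are in error at some later time. If $v\in Y$ first errs, after $t_0$, at time $s$, we direct the edges from $v$ to those of its neighbors that are in error at time $s-1$. The result is an explanation graph in the sense of [M1], with terminals $X$.

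*Lemma 5.1:* In any weighted graph, let $W\subseteq X\cup Y$ be a finite set that contains the head of every edge directed out of one of its members. Then

$$|W\cap Y|\le\sum_{u\in W\cap X}\deg u.$$

*Proof:* Along each edge directed out of a member of $W$, move as many dollars as the weight of the edge. A cell of $W\cap Y$ changed its opinion, so it pays out more than half of its degree. The time of first error, counted from $t_0$, decreases strictly along directed edges, so no edge is directed both ways. The cell therefore receives less than half of its degree, and loses at least one dollar. A cell of $W\cap X$ pays nothing and receives at most its degree. The total gain equals the total loss. ∎

In a simple graph, a cell of high degree is unlikely to be in error at time $1$. This allows us to remove the dependence on the degree.

*Theorem 5.2:* Let $G$ be a simple graph with $n$ cells and degree at most $\Delta$, and let $p\ge4/5$. With probability at least

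$$1-\exp\bigl(-n/(80(\Delta+1)^4)\bigr),$$

there is a set of more than $n/2$ cells that hold $x$ at all times $t\ge1$. In particular, every sequence of finite simple graphs of bounded degree and increasing size retains information.

*Proof:* Take $t_0=1$ and $W=X\cup Y$. By Lemma 5.1, the number of cells that are ever in error at a time $t\ge1$ is at most

$$S=\sum_{v\in X}(\deg v+1).$$

The opinion of $v$ at time $1$ is the majority of $m$ signals, where $m$ is whichever of $\deg v$ and $\deg v+1$ is odd. It is wrong with probability at most

$$\beta_m=\sum_{j>m/2}\binom mj(1/5)^j(4/5)^{m-j}.$$

The values of $(m+1)\beta_m$ for $m=1,3,5$ are $0.4$, $0.416$ and $0.34752$. In general, the binomial coefficients in the sum add up to $2^{m-1}$, and the product of powers is largest at $j=(m+1)/2$. This gives $\beta_m\le\frac15(4/5)^{m-1}$. The resulting bound on $(m+1)\beta_m$ is decreasing for $m\ge7$, and is less than $0.42$ at $m=7$. Hence ${\rm E}S\le0.42n$.

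Changing one signal changes $S$ by at most $(\Delta+1)^2$. By (2.2) with $s=0.08n$, the probability that $S\ge n/2$ is at most $\exp(-0.0128\,n/(\Delta+1)^4)$. ∎

Our last result shows that the degree in Theorem 3.2 must grow as $p\to1$.

*Theorem 5.3:* For every $\Delta$ there is a $p_2<1$ such that, for $p\ge p_2$, every infinite weighted graph of degree at most $\Delta$ retains information. The same holds for every sequence of finite weighted graphs of degree at most $\Delta$ and increasing size.

*Proof:* Choose $p_2$ so that $2\Delta^2(1-p_2)^{1/(\Delta+1)}\le1/5$, and take $t_0=0$. On a finite graph, Lemma 5.1 shows that at most $(\Delta+1)|X|$ cells are ever in error. Since $(\Delta+1)(1-p)\le1/4$, the law of large numbers shows that the majority of the final opinions is correct with probability tending to $1$.

Now let the graph be infinite. Call a finite connected set $W$ *bad* if at least $|W|/(\Delta+1)$ of its signals are wrong. If $v$ is ever in error, then the cells reachable from $v$ in the explanation graph form a finite connected set, which is bad by Lemma 5.1.

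A connected set of size $m$ containing $v$ is traced by a walk of length less than $2m$, so there are at most $\Delta^{2m}$ such sets. Each is bad with probability at most $2^m(1-p)^{m/(\Delta+1)}$. Thus $v$ lies in a bad set of size $m$ with probability at most $5^{-m}$.

Choose cells $v_1,v_2,\ldots$ such that the balls of radius $j$ around $v_j$ are disjoint. By the Borel–Cantelli lemma, almost surely only finitely many $v_j$ lie in a bad set of size greater than $j$. The events that $v_j$ lies in a bad set of size at most $j$ are independent given $x$, and have probability at most $1/4$. By the strong law of large numbers, the final opinion of $v_j$ equals $x$ for a set of indices $j$ of lower density at least $3/4$. This determines $x$. ∎

## 6. Conclusion

Bounded degree does not by itself prevent majority dynamics from destroying the information in the signals. The infinite graph of Theorem 4.5 even has quadratic volume growth around each fixed cell, since its $k$-th layer has size linear in $k$. A growth condition such as that of [T] must therefore be imposed uniformly over the centers of the balls.

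Our degrees are very large, and our $p_1$ is very close to $1/2$; we have not tried to optimize either. For finite simple graphs under the synchronous dynamics, the supremum of the values of $p$ at which retention can fail with bounded degree lies in $(1/2,4/5]$. We do not know its value, nor whether the corresponding supremum for infinite simple graphs is less than $1$.
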